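\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ult}{\mathrm{Ult}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\hull}{\mathrm{Hull}}
\newcommand{\restrict}{\!\upharpoonright\!}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}

\title{The uniqueness of the minimal inner models\\ with Woodin cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The canonical inner models $M_n$ with $n$ Woodin cardinals, for $1\le n\le\omega$, are defined by means of a hierarchy of premice. We characterize them without fine structure. In a precise sense, $M_n$ is the only inner model which embeds into every iterable inner model with $n$ Woodin cardinals and which contains the initial segments of its embeddings into itself. It follows that all notions of premouse with the usual basic theory produce the same models $M_n$. This carries Siskind's abstract approach to the uniqueness of the core model past Woodin cardinals. We use neither covering nor an anti-large cardinal hypothesis on $V$.
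\end{abstract}

\section{Introduction}

By Kunen's theorem \cite{kunen}, one can say what the canonical inner model with a measurable cardinal is without knowing any fine structure. The usual definition of the canonical inner model $M_n$ with $n$ Woodin cardinals is quite different. These models, constructed by Mitchell and Steel \cite{fsit,many,pwim}, are basic objects in the study of the projective sets and of $L(\mathbb R)$. But to define them one has to decide how extenders are indexed, which initial segment condition is imposed, and how cores are taken. It is natural to ask whether the models depend on these decisions.

For a given pair of hierarchies, one can try to translate one into the other. Fuchs \cite{fuchs1,fuchs2} did this for Mitchell--Steel indexing and a variant of Jensen indexing, and Schlutzenberg \cite{lambda} related the corresponding iteration rules. Siskind \cite{siskind} proposed to treat all hierarchies at once, by finding abstract properties which only one inner model can have. He found such properties for the Jensen--Steel core model $K$ \cite{kwm} in two situations: when $0^{\P}$ does not exist, and when there is a proper class of measurable cardinals but no inner model with a Woodin cardinal.

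Siskind's properties rest on two features of $K$. It satisfies weak covering, and the relevant embeddings between versions of $K$ are available inside the larger model. Both features are lost at $M_1$. Its Woodin cardinal is countable in $V$, and its natural embedding into its own $L[\vec E]$-construction is not a class of $M_1$ (Proposition \ref{sharp}).

In this paper we give an abstract characterization which works in the presence of Woodin cardinals. Here is the case of one Woodin cardinal. An embedding of $M$ into $N$ will be an elementary map from $M$ to a definable inner model of $N$ whose nice extenders come from $N$, and which does not send the least Woodin cardinal of $M$ above that of $N$. Then $M_1$ is the unique iterable inner model of the form $M=L(V_\delta^M)$, with $\delta$ its least Woodin cardinal, such that
\begin{enumerate}
\item $M$ embeds into every iterable inner model with a Woodin cardinal, and
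\item if $\pi$ embeds $M$ into $M$, then $\pi\restrict\gamma\in M$ for all $\gamma<\delta$.
\end{enumerate}
Iterability here is the coarse notion, which makes sense for any model of ZFC. For more Woodin cardinals, we impose the same two requirements on each interval between consecutive Woodin cardinals. We call the resulting property \emph{$n$-canonicity} (Definition \ref{canonical}).

\begin{maintheorem}
Let $1\le n\le\omega$. There is at most one $n$-canonical inner model. If $M_n^\#$ exists and is fully iterable, then $M_n$ is $n$-canonical.
\end{maintheorem}

The hypothesis of the second sentence holds, for example, if there is a proper class of Woodin cardinals. A competitor to $M_n$ is not assumed to have a hierarchy, a comparison theory or a definable wellorder. Uniqueness comes from a Schr\"oder--Bernstein lemma for inner models (Lemma \ref{sb}). It needs only bounded pieces of the embeddings to belong to the models, and this is why it can be used at a Woodin cardinal.

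Apart from \cite{siskind}, the closest earlier results are the computations of HOD by Steel and Woodin \cite{hod} and by M\"uller and Sargsyan \cite{ms}. They identify an iterate of the part of $M_n$ below its least Woodin cardinal with a rank initial segment of the HOD of an auxiliary model. Our characterization is by properties of the model itself, and it covers the whole model. Requirement (2) was suggested by Woodin's universality theorem for weak extender models \cite{sem}.

We do not reach models in which an extender overlaps a Woodin cardinal. We comment on this at the end.

The plan is as follows. In \S2 we define the coarse notions and state the known facts about mice which we use. In \S3 we define $n$-canonicity and prove uniqueness. In \S4 we prove that $M_n$ is $n$-canonical.

\section{Preliminaries}

We work in G\"odel--Bernays set theory. An \emph{inner model} is a transitive proper class model of ZFC.

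\begin{definition}
An extender $E$ is \emph{nice} if its length $\eta=\lh(E)$ is inaccessible, $\crit(E)<\eta<i_E(\crit(E))$, and $V_\eta\subseteq\ult(V,E)$. An iteration tree \cite{it} is \emph{nice} if each $E_\alpha$ is a nice extender of the $\alpha$th model, the lengths are nondecreasing, and $E_\alpha$ is applied to the $\beta$th model for the least $\beta$ with $\crit(E_\alpha)<\lh(E_\beta)$. An inner model is \emph{iterable} if it has, in $V$, an iteration strategy for set-length stacks of nice trees.
\end{definition}

\begin{definition}
For inner models $W$ and $N$, we write $W\le N$ if
\begin{enumerate}
\item $W\subseteq N$, and $W$ is definable over $N$ from parameters, and
\item for every nice extender $G$ of $W$ there is a nice extender $E$ of $N$ such that $\lh(E)\geq\lh(G)$ and $G=(E\restrict\lh(G))\cap W$.
\end{enumerate}
\end{definition}

This relation is reflexive and transitive. Suppose that $W\le N$ and $\tau:N\to N'$ is elementary. Let $\tau(W)$ be the class obtained by interpreting a definition of $W$ in $N'$, with its parameters moved by $\tau$. Then $\tau(W)\le N'$, and $\tau\restrict W:W\to\tau(W)$ is elementary.

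Nothing else in this section is needed until \S4. Our premice are those of \cite{outline}, with Mitchell--Steel indexing. A \emph{mouse} is a premouse which is iterable for set-length stacks of normal trees. We also use $a$-premice, built over a transitive structure $a$ with a distinguished wellorder. Their extenders have critical points above $o(a)=\mathrm{Ord}\cap a$, and their language has a name for $a$. In our applications $a$ is empty or is a passive premouse. An ordinal $\delta$ is a \emph{strong cutpoint} of a premouse if no extender on its sequence has critical point $\le\delta$ and index $\geq\delta$. We put $\omega-k=\omega$ for finite $k$.

\begin{definition}
Let $m\le\omega$. An $a$-premouse $P$ is \emph{$m$-small} if whenever $\kappa$ is the critical point of an extender on its sequence, $P|\kappa$ has fewer than $m$ Woodin cardinals above $o(a)$. It is \emph{$M_m(a)$-like} if it is an $m$-small proper class $a$-mouse with $m$ Woodin cardinals above $o(a)$.
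\end{definition}

So $L[a]$ is the only $M_0(a)$-like mouse. The Woodin cardinals of an $M_m(a)$-like mouse above $o(a)$ are strong cutpoints.

The next four theorems collect standard facts. The first concerns comparison. See \cite{pwim,outline} for (1) and (2), and \cite[\S3]{cmip} for (3).

\begin{theorem}\label{comparison}
\leavevmode
\begin{enumerate}
\item The coiteration of two $M_m(a)$-like mice has set length. Neither main branch drops, and the two last models are equal.
\item A sound $m$-small $a$-mouse projecting to $a$ is an initial segment of every $M_m(a)$-like mouse.
\item Let $\delta$ be inaccessible. In a coiteration of length $\delta+1$ of two premice of height $\delta$, the branch to stage $\delta$ on at least one side does not drop, and its embedding $i$ satisfies $i[\delta]\subseteq\delta$.
\end{enumerate}
\end{theorem}

The second is the theorem of Mitchell and Steel on fully backgrounded constructions \cite[\S\S11--12]{fsit}, \cite{many,pwim}.

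\begin{theorem}\label{background}
For $m\le\omega$ there is a class term $R_m(a)$ with the following property. Suppose that $N$ is an iterable inner model, $W\le N$, $a\in W$, and $W$ has at least $m$ Woodin cardinals above the rank of $a$. Let $R=R_m(a)^W$. Then
\begin{enumerate}
\item $R$ is $M_m(a)$-like;
\item every nice extender of $R$ which comes from its extender sequence is the restriction of a nice extender of $W$ of at least the same length;
\item if $m\geq1$, then the least Woodin cardinal of $R$ above $a$ is at most the least Woodin cardinal of $W$ above $a$.
\end{enumerate}
\end{theorem}

Here $R_m(a)$ is the output of the maximal construction over $a$ with nice background extenders. If the construction reaches a level which is not $m$-small, we stop at the first one and iterate its top extender out of the ordinals. The theorem is usually stated for $W=N$. If $W\le N$, then every background extender used in $W$ is the restriction of one from $N$. So the construction of $W$ is also a fully backgrounded construction of $N$, perhaps not a maximal one, and trees on its levels lift to trees on $N$.\footnote{To make the lifted trees nice, cut each background extender down to the least inaccessible greater than or equal to the natural length of the extender it certifies.}

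The third concerns $Q$-structures; see \cite[\S6]{outline} and \cite{pwim}. Let $\T$ be a normal tree of limit length, with common part model $P$ and $\eta=o(P)$. We say that a $P$-premouse \emph{kills $\eta$} if over it one can define, from parameters, either a bounded subset of $\eta$ which is not in $P$ or a counterexample to the Woodinness of $\eta$.

\begin{theorem}\label{qstructures}
Let $m\geq1$, and let $R$ be $M_m(a)$-like, with $\delta$ its least Woodin cardinal above $o(a)$. Let $\T$ be a normal tree of limit length on $R$ which is based on $R|\delta$ and follows the strategy of $R$. Let $b$ be the branch chosen by the strategy, $P$ the common part model, and $\eta=o(P)$. Exactly one of the following holds.
\begin{enumerate}
\item ($\T$ is \emph{maximal}.) The branch $b$ does not drop and $i_b(\delta)=\eta$. The model $\mathcal M_b^\T$ is $M_{m-1}(P)$-like, and none of its levels kills $\eta$.
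\item ($\T$ is \emph{short}.) There is a least initial segment $Q(b,\T)$ of $\mathcal M_b^\T$ which kills $\eta$. Regarded as a $P$-premouse, it is a sound $(m-1)$-small $P$-mouse projecting to $P$. In no generic extension is there a cofinal branch $c\ne b$ with $Q(c,\T)=Q(b,\T)$.
\end{enumerate}
\end{theorem}

The fourth concerns $M_n$ itself. Parts (1) and (2) follow from its construction by iterating the top extender of $M_n^\#$ out of the ordinals. Part (3) is due to Steel and Schlutzenberg \cite[\S2]{mim}. Part (4) is a case of Schlutzenberg's definability theorem \cite{defE}.

\begin{theorem}\label{mn}
Let $1\le n\le\omega$, and suppose that $M_n^\#$ exists and is fully iterable. Let $M=M_n$.
\begin{enumerate}
\item $M$ is $M_n(\emptyset)$-like and has exactly $n$ Woodin cardinals. Their supremum $\lambda$ is countable, and $M=L[M|\lambda]$.
\item If $\Gamma$ is an infinite set or class of uncountable cardinals, then $M|\lambda\subseteq\hull^M(\Gamma)$. If $\Gamma$ is a proper class, then $\hull^M(\Gamma)\cong M$.
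\item The trivial completion of every nice extender of $M$ is on the sequence of $M$.
\item For each Woodin cardinal $\delta$ of $M$, the extender sequence of $M|\delta$ is definable over $V_\delta^M$ from the parameter $M|\omega_1^M$, uniformly in $\delta$.
\end{enumerate}
\end{theorem}

By (1) and (4), $M_n=L(V_\lambda^{M_n})$. By (3), $M_n$ is iterable in the coarse sense. Indeed, a nice tree on it becomes a normal tree in the fine-structural sense once we discard each extender which is followed by another of the same length. Nothing is ever applied to the ultrapower by a discarded extender. Moreover, each length is repeated only finitely often, since the indices of the extenders involved decrease.

\section{Without fine structure}

In this section we define $n$-canonicity and show that at most one inner model has this property. Premice play no role. Fix $n$ with $1\le n\le\omega$.

\begin{definition}
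An \emph{$n$-model} is an iterable inner model with at least $n$ Woodin cardinals. For an $n$-model $N$, let $\langle\delta_k^N\mid k<n\rangle$ list its first $n$ Woodin cardinals in increasing order, and let $\delta_{-1}^N=0$. Two $n$-models $M$ and $N$ \emph{agree through $\delta_k$} if $\delta_k^M=\delta_k^N$ and, for this common value $\delta$, we have $V_\delta^M=V_\delta^N$.
\end{definition}

Any two $n$-models agree through $\delta_{-1}$.

\begin{definition}
Let $k<n$, let $M$ and $N$ be $n$-models which agree through $\delta_{k-1}$, and let $\epsilon=\delta^M_{k-1}$. A \emph{$k$-embedding of $M$ into $N$} is an elementary embedding $\sigma:M\to W$, for some $W\le N$, such that
\begin{enumerate}
\item $\sigma$ is the identity on $V^M_\epsilon\cup\{\epsilon\}$, and
\item $\sigma(\delta_k^M)\le\delta_k^N$.
\end{enumerate}
\end{definition}

The index $k$ names an interval between Woodin cardinals. It is unrelated to the degrees of elementarity used in fine structure.

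\begin{lemma}\label{compose}
If $\sigma$ is a $k$-embedding of $M$ into $N$ and $\tau$ is a $k$-embedding of $N$ into $P$, then $\tau\circ\sigma$ is a $k$-embedding of $M$ into $P$.
\end{lemma}

\begin{proof}
Say $\sigma:M\to W\le N$ and $\tau:N\to W'\le P$. Then $\tau\circ\sigma:M\to\tau(W)$ is elementary, and $\tau(W)\le W'\le P$. Condition (1) is clear, and $\tau(\sigma(\delta_k^M))\le\tau(\delta_k^N)\le\delta_k^P$.
\end{proof}

\begin{definition}\label{canonical}
An $n$-model $M$ is \emph{$n$-canonical} if $M=L(V_\lambda^M)$ for $\lambda=\sup_{k<n}\delta_k^M$, and the following hold for every $k<n$.
\begin{enumerate}
\item (Minimality.) If $N$ is an $n$-model which agrees with $M$ through $\delta_{k-1}$, then there is a $k$-embedding of $M$ into $N$.
\item (Absorption.) If $\pi$ is a $k$-embedding of $M$ into $M$, then $\pi\restrict\gamma\in M$ for every $\gamma<\delta_k^M$.
\end{enumerate}
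\end{definition}

The embeddings in this definition are classes of $V$. They need not be definable over either model.

Minimality makes two $n$-canonical models embed into each other. One cannot finish by appealing to rigidity, since the composite embeddings will usually be far from the identity. The next lemma shows that absorption is enough. Notice that an elementary embedding of $M$ into an inner model of $N$ is $\Sigma_0$-elementary as a map into $N$.

\begin{lemma}\label{sb}
Let $M$ and $N$ be inner models, and let $\sigma:M\to N$ and $\tau:N\to M$ be $\Sigma_0$-elementary. Let $\delta$ be an ordinal closed under $\sigma$ and $\tau$. Suppose that for all $\gamma<\delta$,
\[
(\tau\circ\sigma)\restrict\gamma\in M\qquad\text{and}\qquad(\sigma\circ\tau)\restrict\gamma\in N.
\]
Then $\mathcal P(\gamma)\cap M=\mathcal P(\gamma)\cap N$ for all $\gamma<\delta$.
\end{lemma}

\begin{proof}
Both maps send ordinals to ordinals and preserve their order. Fix $\gamma<\delta$, and let $B=(\tau\circ\sigma)[\gamma]$. By hypothesis $B\in M$, so $\sigma(B)$ is defined and belongs to $N$. For $\xi<\sigma(\gamma)$ we have
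\[
\xi\in\sigma[\gamma]\iff\tau(\xi)\in B\iff\sigma(\tau(\xi))\in\sigma(B).
\]
The first equivalence holds because $\tau$ is injective, and the second by the elementarity of $\sigma$. Since $\sigma(\gamma)<\delta$, the function $(\sigma\circ\tau)\restrict\sigma(\gamma)$ is in $N$. So the condition on the right can be evaluated in $N$, and $\sigma[\gamma]\in N$. The increasing enumeration of this set is $\sigma\restrict\gamma$, which is therefore in $N$ too.

Now if $A\subseteq\gamma$ is in $M$, then
\[
A=\{\alpha<\gamma\mid\sigma(\alpha)\in\sigma(A)\}\in N.
\]
The other inclusion follows by exchanging the roles of $M$ and $N$.
\end{proof}

The computation of $\tau^{-1}[B]$ from $\sigma\circ\tau$ in this proof is the one used to show that the first factor of a close embedding is close; see Goldberg \cite{ua}. What makes it useful here is that absorption in $M$ supplies a set $B$ whose preimage is $\sigma[\gamma]$.

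\begin{theorem}\label{unique}
There is at most one $n$-canonical inner model.
\end{theorem}

\begin{proof}
Let $M$ and $N$ be $n$-canonical. We show by induction on $k<n$ that they agree through $\delta_k$.

Suppose that they agree through $\delta_{k-1}$. By minimality there are a $k$-embedding $\sigma$ of $M$ into $N$ and a $k$-embedding $\tau$ of $N$ into $M$. Then
\[
\delta_k^M\le\sigma(\delta_k^M)\le\delta_k^N\le\tau(\delta_k^N)\le\delta_k^M.
\]
So these ordinals have a common value $\delta$, which is fixed by $\sigma$ and $\tau$, and hence closed under them. By Lemma \ref{compose}, $\tau\circ\sigma$ is a $k$-embedding of $M$ into $M$, and $\sigma\circ\tau$ is a $k$-embedding of $N$ into $N$. Absorption gives the hypothesis of Lemma \ref{sb}, so $M$ and $N$ have the same bounded subsets of $\delta$. In each model $\delta$ is inaccessible, so every set of rank less than $\delta$ is coded by a bounded subset of $\delta$. Thus $V_\delta^M=V_\delta^N$, completing the induction.

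Let $\lambda=\sup_{k<n}\delta_k^M$. Then $V_\lambda^M=V_\lambda^N$, and so $M=L(V_\lambda^M)=L(V_\lambda^N)=N$.
\end{proof}

\section{With $n$ Woodin cardinals}

We now prove that $M_n$ is $n$-canonical. Assume throughout that $M_n^\#$ exists and is fully iterable, and let $M=M_n$. Fix $k<n$, and put
\[
\epsilon=\delta_{k-1}^M,\qquad\delta=\delta_k^M,\qquad\lambda=\sup_{i<n}\delta_i^M,\qquad a=M|\epsilon,\qquad m=n-k.
\]
If $k=0$, then $a=\emptyset$. Since $\epsilon$ is a strong cutpoint, we may regard $M$ as an $a$-mouse, and as such it is $M_m(a)$-like. Embeddings between $a$-mice are understood to be elementary in the language of $a$-premice.

We begin with a familiar consequence of comparison.

\begin{lemma}\label{embedding}
Let $R$ be $M_m(a)$-like, and let $i:M\to Q$ and $j:R\to Q$ be the maps given by the coiteration of $M$ and $R$.
\begin{enumerate}
\item There is an elementary $e:M\to R$ which is the identity on $V^M_\epsilon\cup\{\epsilon\}$.
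\item For every elementary $e:M\to R$, the maps $j\circ e$ and $i$ agree on $M|\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coiteration has set length, so $i$ and $j$ fix all strong limit cardinals of sufficiently large cofinality. Let $\Gamma$ be a proper class of uncountable cardinals fixed by both maps. By Theorem \ref{mn}(2) there is an isomorphism $h:M\to\hull^M(\Gamma)$, and it is the identity on $M|\lambda$. The range of $i\circ h$ is $\hull^Q(\Gamma)$, which is contained in $\ran(j)$. So $e=j^{-1}\circ i\circ h$ is as required in (1).

For (2), let $\pi=j\circ e$, and let $Q'$ be the transitive collapse of
\[
\{\pi(f)(x)\mid f\in M\text{ is a function with domain }M|\lambda,\text{ and }x\in\pi(M|\lambda)\}\prec Q.
\]
Let $\pi':M\to Q'$ be the map induced by $\pi$. The collapse fixes $\pi(M|\lambda)$ and its elements. So $\pi'$ agrees with $\pi$ on $M|\lambda$, and
\[
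Q'=L[\pi(M|\lambda)]=Q.
\]
Since $\pi'$ is the ultrapower map of a set-sized extender, it too fixes all strong limit cardinals of sufficiently large cofinality. Thus $\pi'$ and $i$ are elementary embeddings from $M$ to $Q$ which agree on an infinite set of uncountable cardinals. By Theorem \ref{mn}(2), they agree on $M|\lambda$.
\end{proof}

Next we record how much of an iteration strategy $M$ can compute. This is the usual method of finding $Q$-structures by background constructions; compare \cite{sile}.

\begin{lemma}\label{branches}
Let $R$ be $M_m(a)$-like. Suppose that $\delta$ is its least Woodin cardinal above $\epsilon$ and that $R|\delta\in M$. Let $\T$, $b$, $P$ and $\eta$ be as in Theorem \ref{qstructures}. Suppose that $\eta\le\delta$ and that $\T$, regarded as a tree on $R|\delta$, belongs to $M$. If $\T$ is short, then $b\in M$, and $b$ is definable over $M$ from $\T$, uniformly in $\T$.
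\end{lemma}

\begin{proof}
The model $M$ has $m-1$ Woodin cardinals above $\delta$. So $S=R_{m-1}(P)^M$ is $M_{m-1}(P)$-like, by Theorem \ref{background}. By Theorems \ref{qstructures} and \ref{comparison}(2), $Q=Q(b,\T)$ is an initial segment of $S$. It is the least one which kills $\eta$, so $M$ can define it from $\T$.

The existence of a cofinal branch $c$ with $Q(c,\T)=Q$ is a $\Sigma^1_1$ statement about any real coding $\T$ and $Q$. It is true in $V$. So it holds in $M[g]$, where $g$ is generic for the L\'evy collapse making $\T$ and $Q$ countable. By Theorem \ref{qstructures}, the only such branch is $b$. By the homogeneity of the collapse, $b\in M$. In $M$ it is the unique cofinal branch with $Q$-structure $Q$.
\end{proof}

The next lemma is the main step towards absorption. The model $M$ may be unable to find the last branch in its comparison with $R$, but it contains every proper initial segment of that branch.

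\begin{lemma}\label{amenable}
Let $R$ be $M_m(a)$-like. Suppose that $\delta$ is its least Woodin cardinal above $\epsilon$ and that $R|\delta\in M$. If $e:M\to R$ is elementary, then $e\restrict\gamma\in M$ for all $\gamma<\delta$.
\end{lemma}

\begin{proof}
Let $(\T,\U)$ be the padded coiteration of $M$ and $R$, with final embeddings $i$ and $j$. Let $\theta$ be the least stage below $\delta$ at which the two models have no disagreement below $\delta$, if there is such a stage. Otherwise let $\theta=\delta$. When we say that an initial segment of $(\T,\U)$ belongs to $M$, we regard it as a pair of trees on $M|\delta$ and $R|\delta$.

Suppose that $\alpha\le\theta$, $\alpha<\delta$, and $(\T,\U)\restrict(\alpha+1)\in M$. Since $\delta$ is inaccessible in $M$, the following then holds on each side:
\begin{quote}
$(*)$ If the branch to $\alpha$ drops, then the $\alpha$th model has height less than $\delta$. If it does not drop, then its embedding fixes $\delta$.
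\end{quote}

\begin{claim}\label{c1}
If $\alpha\le\theta$ and $\alpha<\delta$, then $(\T,\U)\restrict(\alpha+1)\in M$. These initial segments are uniformly definable over $M$ from $M|\delta$ and $R|\delta$.
\end{claim}

\begin{proof}
We use induction on $\alpha$. Successor steps are determined by the least disagreement. Let $\alpha$ be a limit. By uniformity, $(\T,\U)\restrict\alpha\in M$. As $\delta$ is regular in $M$, the supremum $\eta$ of the indices used so far is less than $\delta$. Consider a side which has moved cofinally often below $\alpha$. Its tree cannot be maximal, because no embedding sends $\delta$ to the smaller ordinal $\eta$. So the tree is short, and Lemma \ref{branches} identifies its branch in $M$. On a side which is eventually constant there is nothing to identify.
\end{proof}

Call a side \emph{tight} if its branch to $\theta$ does not drop and the corresponding embedding fixes $\delta$.

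\begin{claim}\label{c2}
Both sides are tight.
\end{claim}

\begin{proof}
Suppose first that $\theta<\delta$. If the branch to $\theta$ dropped on one side, then by $(*)$ and the choice of $\theta$, the model on that side would be an initial segment of the other. The coiteration would end with a drop on a main branch, contrary to Theorem \ref{comparison}(1). So neither branch drops, and both sides are tight by $(*)$.

Now suppose that $\theta=\delta$. By Claim \ref{c1}, $(\T,\U)\restrict\delta\in M$. Let $P$ be the common part model, which has height $\delta$. A side which is eventually constant has a model extending $P$, so it is tight by $(*)$. A side which moves cofinally often is tight exactly when its tree is maximal.

If neither side is tight, then both trees are short. By Lemma \ref{branches}, both branches to $\delta$ are in $M$. We may then apply Theorem \ref{comparison}(3) in $M$, and find a side whose branch does not drop and whose embedding maps $\delta$ into $\delta$. The ordinal $\delta$ is regular and is a strong cutpoint in both $M$ and $R$, so this embedding is continuous at $\delta$. That side is therefore tight, a contradiction.

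So at least one side is tight. Its model $S$ at stage $\delta$ extends $P$ and has $\delta$ as its least Woodin cardinal above $\epsilon$. Thus $S$ is $M_{m-1}(P)$-like, and none of its levels kills $\delta$. If the other side were not tight, its tree would be short. Its $Q$-structure would then be a level of $S$ by Theorem \ref{comparison}(2), which is impossible.
\end{proof}

By Claim \ref{c2}, the two models at stage $\theta$ agree below $\delta$ and have $\delta$ as a strong cutpoint. So all later extenders have critical points above $\delta$. It follows that both main branches pass through $\theta$, and that
\[
i\restrict(\delta+1)=i^\T_{0,\theta}\restrict(\delta+1)\qquad\text{and}\qquad j\restrict(\delta+1)=i^\U_{0,\theta}\restrict(\delta+1).
\]

\begin{claim}\label{c3}
For all $\gamma<\delta$, both $i\restrict\gamma$ and $j\restrict\gamma$ belong to $M$.
\end{claim}

\begin{proof}
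If $\theta<\delta$, or if $\T$ is eventually constant below $\delta$, then $i\restrict\gamma\in M$ by Claim \ref{c1}. Otherwise the critical points along $[0,\delta)_\T$ are unbounded in $\delta$. By Claim \ref{c2}, $i(\gamma)<\delta$. Choose $\alpha\in[0,\delta)_\T$ with $\crit(i^\T_{\alpha,\delta})>i(\gamma)$. Since $i^\T_{0,\alpha}(\gamma)\le i(\gamma)$, we have $i\restrict\gamma=i^\T_{0,\alpha}\restrict\gamma$. This function is in $M$ by Claim \ref{c1}. The argument for $j$ is the same.
\end{proof}

Finally, let $\gamma<\delta$. Then $e(\gamma)<e(\delta)=\delta$. By Lemma \ref{embedding}(2),
\[
e\restrict\gamma=(j\restrict e(\gamma))^{-1}\circ(i\restrict\gamma),
\]
and this belongs to $M$ by Claim \ref{c3}.
\end{proof}

\begin{theorem}\label{exists}
$M_n$ is $n$-canonical.
\end{theorem}

\begin{proof}
We saw after Theorem \ref{mn} that $M$ is an $n$-model and that $M=L(V_\lambda^M)$. Since $k<n$ was arbitrary, it remains to verify minimality and absorption at $k$.

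For minimality, let $N$ be an $n$-model which agrees with $M$ through $\delta_{k-1}$. Then $a\in N$ by Theorem \ref{mn}(4), and $N$ has at least $m$ Woodin cardinals above $\epsilon$. Let $R=R_m(a)^N$, and let $e:M\to R$ be given by Lemma \ref{embedding}(1). By Theorem \ref{background}(3), $e(\delta)\le\delta_k^N$.

We check that $R\le N$. Certainly $R$ is definable over $N$ from $a$. By Theorem \ref{mn}(3) and the elementarity of $e$, each nice extender of $R$ comes either from the sequence of $a$ or from the sequence of $R$ above $a$. In the first case it belongs to $V_\epsilon^R=V_\epsilon^N$, and so it is a nice extender of $N$. In the second case Theorem \ref{background}(2) applies. Thus $e$ is a $k$-embedding of $M$ into $N$.

For absorption, let $\pi:M\to W\le M$ be a $k$-embedding, and let $\gamma<\delta$. Then $\pi(a)=a$ and $\pi(\delta)=\delta$. We have not assumed that $W$ is iterable in the fine-structural sense, so we apply Lemma \ref{amenable} to its background construction instead.

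Let $R=R_m(a)^M$, and let $e:M\to R$ be the $k$-embedding obtained above in the case $N=M$. In particular, $e(\delta)=\delta$. Let
\[
R'=\pi(R)=R_m(a)^W.
\]
Since $W\le M$ and $M$ is iterable, $R'$ is $M_m(a)$-like by Theorem \ref{background}. Both $R$ and $R'$ are definable over $M$ from parameters, together with their extender sequences. Both have $\delta$ as their least Woodin cardinal above $\epsilon$. So Lemma \ref{amenable} applies to $e:M\to R$ and to $\pi\circ e:M\to R'$. It shows that
\[
f=e\restrict\gamma\qquad\text{and}\qquad g=(\pi\circ e)\restrict\gamma
\]
belong to $M$. Therefore $\pi(f)$ is defined, and it is an injective function in $W\subseteq M$. For $\xi<\gamma$,
\[
\pi(f)(\pi(\xi))=\pi(f(\xi))=g(\xi).
\]
Hence $\pi\restrict\gamma=\pi(f)^{-1}\circ g\in M$.
\end{proof}

Theorems \ref{unique} and \ref{exists} together prove the Main Theorem.

The proof of Theorem \ref{exists} used our choice of premice only through the facts listed in \S2 and the elementary properties of normal iteration trees. Definition \ref{canonical} does not mention premice at all. So we have the following.

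\begin{corollary}
Let $1\le n\le\omega$, and suppose that $M_n^\#$ exists and is fully iterable. Consider any notion of premouse for which the facts listed in \S2 hold. Then its minimal proper class mouse with $n$ Woodin cardinals has the same universe as $M_n$.
\end{corollary}

\begin{proof}
Both universes are $n$-canonical.
\end{proof}

The restriction to $\gamma<\delta_k^M$ in the absorption clause cannot be removed. The next proposition, which combines two known arguments, also shows why we could not ask for internal embeddings as in \cite{siskind}.

\begin{proposition}\label{sharp}
Let $\delta$ be the Woodin cardinal of $M_1$. There is a $0$-embedding $e$ of $M_1$ into $M_1$ such that $e\restrict\delta\notin M_1$.
\end{proposition}

\begin{proof}
Let $M=M_1$ and $R=R_1(\emptyset)^M$, and let $e:M\to R$ be as in the proof of Theorem \ref{exists}. Every measurable cardinal of $R$ is the critical point of a nice extender of $M$. The least measurable cardinal of $M$ is not such a critical point, so it is moved by $e$.

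Let $A\subseteq\delta$ be the canonical code for $M|\delta$. By Theorem \ref{mn}(3) and coherence, every nice extender $E$ of $M$ satisfies $i_E(A)\cap\lh(E)=A\cap\lh(E)$. Since $R\le M$, it follows that $A$ satisfies the axioms of Woodin's $\delta$-generator extender algebra of $R$. So $A$ is generic over $R$ (see \cite[\S7]{outline} and \cite{sile}), and $M=R[A]$.

Suppose that $e\restrict\delta\in M$. Then $e\restrict(M|\delta)\in M$, and the ultrapower of $M$ by the extender of this map is $L[R|\delta]=R$. So $R[A]$ defines a nontrivial elementary embedding of itself into $R$. This contradicts Woodin's extension of the Kunen inconsistency to ground models \cite{hkp}.
\end{proof}

Lemma \ref{sb} holds regardless of the large cardinals in the models. Our proof of minimality, however, uses that each Woodin cardinal of $M_n$ is a cutpoint, so that the rest of the model can be rebuilt over it. This fails in the minimal model with a Woodin limit of Woodin cardinals. We do not know whether that model has a similar characterization.

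\end{document}
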